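\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}

\title{Stability of logarithmic Choquard ground states by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the orbital stability of ground states of the planar logarithmic Choquard equation with an additional nonlinearity $\nu|\psi|^{p-1}\psi$, $2\le p<3$. Liu, Sun and Zhang recently treated small $\nu$ by spectral perturbation theory. Our proof uses no linearization and gives existence, uniqueness and stability for every $\nu\ge0$. It rests on the fact that, at fixed mass, the energy of a radially decreasing profile is a strictly convex functional of its height function. We also show that the logarithmic weight in the definition of stability must move with the wave.
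\end{abstract}
\maketitle

\section{Introduction}

Let $p>1$, $\nu\ge0$, and $W_u=\ln|\cdot|*|u|^2$. We consider
\begin{equation}\label{evol}
i\partial_t\psi=-\Delta\psi+W_\psi\psi-\nu|\psi|^{p-1}\psi\qquad\text{on }\R^2 .
\end{equation}
Its standing waves $e^{i\omega t}u(x)$ are given by the solutions of
\begin{equation}\label{stat}
-\Delta u+\omega u+W_uu=\nu|u|^{p-1}u .
\end{equation}
Put $w(x)=\ln(1+|x|)$ and $\|u\|_w^2=\int w|u|^2$. The energy space is
\[
X=\{u\in H^1(\R^2;\C):\|u\|_w<\infty\},\qquad \|u\|_X^2=\|u\|_{H^1}^2+\|u\|_w^2 .
\]
On $X$ we define the functionals
\[
M=\int|u|^2,\qquad T=\int|\nabla u|^2,\qquad V=\int W_u|u|^2,\qquad N=\frac{\nu}{p+1}\int|u|^{p+1},
\]
the energy $E=\frac12T+\frac14V-N$, and the action $S=E+\frac\omega2M$. A \emph{ground state} is a nonzero solution of \eqref{stat} in $X$ whose action is least among all such solutions.

\begin{theorem}\label{main}
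Let $2\le p<3$, $\omega>0$ and $\nu\ge0$.
\begin{enumerate}
\item[(a)] Equation \eqref{stat} has a positive, radially decreasing ground state $Q$. The ground states are exactly the functions $e^{i\theta}Q(\cdot-y)$. These are also exactly the minimizers of $E$ at mass $M(Q)$.
\item[(b)] The wave $e^{i\omega t}Q$ is orbitally stable in $X$. That is, for each $\varepsilon>0$ there is $\delta>0$ such that, if $\|\psi_0-Q\|_X<\delta$, the solution of \eqref{evol} with $\psi(0)=\psi_0$ is global and
\begin{equation}\label{stable}
\sup_{t\in\R}\ \inf_{\theta\in\R,\,y\in\R^2}\big\|e^{-i\theta}\psi(t,\cdot+y)-Q\big\|_X<\varepsilon .
\end{equation}
\end{enumerate}
\end{theorem}

\subsection*{Previous results}
For $\nu=0$, existence and uniqueness are due to Stubbe \cite{St}, Choquard, Stubbe and Vuffray \cite{CSV}, and Cingolani and Weth \cite{CW}. Nondegeneracy is due to Bonheure, Cingolani and Van Schaftingen \cite{BCV}. For $\nu>0$, Du and Weth \cite{DW} constructed ground states, and Cingolani and Jeanjean \cite{CJ} constructed minimizers of prescribed mass. Stability of a \emph{set} of ground states was proved for a related equation in \cite{SYZ}.

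The best previous result on the stability of an individual wave is the main theorem of Liu, Sun and Zhang \cite[Theorem 1.5]{LSZ}. It covers $2\le p<3$, $\omega>0$ and $0<\nu<\nu_*(\omega,p)$, with $\nu_*$ small. Their proof is the only one we know. It starts from uniqueness and nondegeneracy at $\nu=0$ and continues both to small $\nu$. It then proves constrained coercivity of two linearized operators, and concludes by modulation and a Taylor expansion of the energy.

\subsection*{A necessary correction}
Definition 1.4 of \cite{LSZ} uses $\|\psi(t)-e^{i\theta}Q(\cdot-y)\|_X$ in place of the norm in \eqref{stable}. The $H^1$ parts of the two expressions are equal. The only difference is that the weight is centered at the origin there, and at the wave in \eqref{stable}. Read literally with that definition, the stability theorem is false, because of Galilean boosts (Proposition \ref{boost}). The distance in \eqref{stable} is the one controlled by the key estimate \cite[Lemma 4.8]{LSZ}. The final step of the proof in \cite{LSZ} passes to the other distance by discarding a translation. We therefore prove the theorem in the form \eqref{stable}.

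\subsection*{What is new}
Theorem \ref{main} removes the smallness assumption on $\nu$, and its proof (Sections \ref{prelim}--\ref{proofmain}) uses none of the steps listed above. In particular, it assumes nothing about the ground state at $\nu=0$. There are two main points.
\begin{enumerate}
\item A change of variables makes $E$ strictly convex on decreasing profiles of given mass. Hence the minimizer at each mass is unique.
\item The action is strictly concave along a dilation. Hence the ground state is one of these minimizers.
\end{enumerate}
Stability then follows from the conservation laws, as in Cazenave and Lions \cite{CL}.

The change of variables is the height function of Delgadino, Yan and Yao \cite{DYY}, who determined the convexity properties of interaction energies and local energies in this variable. Delgadino and Vaughan \cite{DV} treated Sobolev seminorms of the density. Jiang, Zeng and Zhou \cite{JZZ} treated fractional kinetic energies on the line. They deduced uniqueness for one-dimensional fractional equations by combining constrained minimality with maximality along rays. Our contribution is to observe that the planar kinetic energy is convex too, by formula \eqref{hT}, and to apply this to \eqref{evol}. The dilation is the one used in \cite{DW}, and Lemma \ref{compact} is a version of the compactness arguments of \cite{CW,CJ}. We prove everything that we need from these papers.

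Besides elliptic regularity, the maximum principle, and the Gagliardo--Nirenberg and P\'olya--Szeg\H{o} inequalities, the proof quotes two results.
\begin{itemize}
\item \emph{Well-posedness} \cite[Theorems 1.1 and 1.4]{Ma}, also used in \cite{LSZ}. For $2\le p<3$ and $\nu\ge0$, every $\psi_0\in X$ generates a unique solution $\psi\in C(\R;X)$ of \eqref{evol}, and $M$ and $E$ are conserved.
\item \emph{The strict Riesz inequality} \cite[Theorems 3.7 and 3.9]{LL}. Let $G$ be a centered radial Gaussian and let $0\le\rho\in L^1$, with symmetric decreasing rearrangement $\rho^*$. Then $\int\rho\,(G*\rho)\le\int\rho^*(G*\rho^*)$, with equality only if $\rho$ is a translate of $\rho^*$.
\end{itemize}

The other theorem of \cite{LSZ} gives uniqueness and nondegeneracy for all $p>1$ and small $\nu$. We do not need it for stability. For completeness, we deduce it in the Appendix.

\section{Preliminaries}\label{prelim}

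By Rellich's theorem and $w\to\infty$, the space $X$ embeds compactly in $L^q$ for $2\le q<\infty$. Write $\ln|x|=w(x)-k(x)$, where $k(x)=\ln(1+1/|x|)$ belongs to $L^4(\R^2)$. Correspondingly $V=V_+-V_-$, with $V_\pm\ge0$. We have
\[
|w(x-y)-w(x)|\le w(y),\qquad \|k*f\|_\infty\le\|k\|_4\|f\|_{4/3}.
\]
It follows that $V$ is a bounded quartic form on $X$, that $V_-$ is continuous on $L^2\cap L^{8/3}$, and that
\begin{equation}\label{pot}
\|W_u-M(u)\,w\|_\infty\le C\|u\|_X^2 .
\end{equation}
With the Gagliardo--Nirenberg inequality we also get
\begin{equation}\label{GN}
V_-\le CM^{7/4}T^{1/4},\qquad N\le C\nu MT^{(p-1)/2}.
\end{equation}

Let $u\in X$ solve \eqref{stat}, for some $\omega\in\R$. Since $\Delta W_u=2\pi|u|^2$, elliptic regularity gives $u\in C^2$. The usual Nehari and Pohozaev identities read
\begin{equation}\label{NP}
T+\omega M+V=(p+1)N,\qquad \omega M+V+\tfrac14M^2=2N .
\end{equation}
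For the first, test \eqref{stat} with $u$. For the second, test with $\xi\cdot\nabla u$, where $\xi(x)=\chi(x/R)\,x$ and $\chi\in C_c^\infty$ equals $1$ near $0$. Take real parts, integrate by parts, and let $R\to\infty$. The fields $\xi$ are uniformly Lipschitz, so dominated convergence applies. The gradient terms cancel in the limit, and the term $\frac14M^2$ is the limit of
\[
\frac12\int|u|^2\,\xi\cdot\nabla W_u=\frac14\iint\frac{(\xi(x)-\xi(y))\cdot(x-y)}{|x-y|^2}\,|u(x)|^2|u(y)|^2\,dx\,dy .
\]

\section{The minimizer at fixed mass}

In this section $1<p<3$, $\nu\ge0$ and $m>0$. Let $e(m)=\inf\{E(u):u\in X,\ M(u)=m\}$. By \eqref{GN},
\begin{equation}\label{coer}
E\ge\tfrac14(T+V_+)-C\qquad\text{on any set where $M$ is bounded},
\end{equation}
so $e(m)$ is finite.

\begin{lemma}\label{compact}
Suppose $M(u_n)\to m$ and $\limsup E(u_n)\le e(m)$. Then, after translations, a subsequence of $(u_n)$ converges in $X$ to a minimizer for $e(m)$.
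\end{lemma}

\begin{proof}
By \eqref{coer}, $T(u_n)$ and $V_+(u_n)$ are bounded. Since
\begin{equation}\label{center}
V_+(u_n)=\int|u_n(y)|^2\,\|u_n(\cdot+y)\|_w^2\,dy,
\end{equation}
there is $y_n$ with $\|u_n(\cdot+y_n)\|_w^2\le V_+(u_n)/M(u_n)$. After translation, $(u_n)$ is therefore bounded in $X$. Along a subsequence, $u_n\to u$ weakly in $X$, almost everywhere, and in $L^q$ for $2\le q<\infty$. The functionals $M$, $N$ and $V_-$ pass to the limit, while $T$ and $V_+$ are lower semicontinuous. Hence $u$ is a minimizer, $T(u_n)\to T(u)$, and $V_+(u_n)\to V_+(u)$.

It remains to show that $\limsup\|u_n\|_w\le\|u\|_w$. Choose $R$ with $\int_{B_R}|u|^2>0$. The kernel
\[
w(x-y)+\big(\ln(1+R)-w(x)\big)\one_{B_R}(y)
\]
is nonnegative. Its integral against $|u_n(x)|^2|u_n(y)|^2$ equals
\[
V_+(u_n)+\big(\ln(1+R)\,M(u_n)-\|u_n\|_w^2\big)\int_{B_R}|u_n|^2 .
\]
Every quantity here other than $\|u_n\|_w$ is known to converge to its value at $u$. Fatou's lemma gives the claim.
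\end{proof}

Call $u\in X$ a \emph{profile} if it is positive, radial and $C^1$, with $u'(r)<0$ for all $r>0$.

\begin{lemma}\label{profile}
Every minimizer is a profile, up to a translation and a constant phase.
\end{lemma}

\begin{proof}
Let $u$ be a minimizer and let $v=|u|^*$. Then $T(v)\le T(|u|)\le T(u)$ and $\|v\|_w\le\|u\|_w$, while $M$ and $N$ are unchanged. The strict Riesz inequality and the formula
\[
\ln|x|=\frac12\int_0^\infty\big(e^{-\tau}-e^{-\tau|x|^2}\big)\frac{d\tau}\tau
\]
show that $V(v)<V(u)$ unless $|u|$ is a translate of $v$. By minimality we may thus assume $|u|=v$, and we have $T(u)=T(v)$.

Both $u$ and $v$ are minimizers, so they solve \eqref{stat} with a real Lagrange multiplier $\omega$ and are $C^2$. By the strong maximum principle, $v>0$. Writing $u=ve^{i\theta(x)}$ gives $\int v^2|\nabla\theta|^2=T(u)-T(v)=0$, so $\theta$ is constant.

Finally, $(rv')'=rUv$, where $U=\omega+W_v-\nu v^{p-1}$. The function $U$ is strictly increasing in $r$, because $rW_v'(r)=\int_{B_r}v^2>0$ and $v'\le0$. Suppose $v'(r_0)=0$ for some $r_0>0$. Then $rv'$ has a maximum at $r_0$, so $U(r_0)=0$. For $r>r_0$ we get $U>0$ and hence $v'>0$, a contradiction.
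\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{convex}
If $u_0\ne u_1$ are profiles of mass $m$, there is $u\in X$ of mass $m$ with
\[
E(u)<\tfrac12\big(E(u_0)+E(u_1)\big).
\]
\end{lemma}

\begin{proof}
\emph{The height function.} Let $\mathcal H$ be the convex set of bounded functions $h\in C^2(0,m)$ with
\[
h''>0,\qquad h(0+)=h'(0+)=0,\qquad h'(m-)=\infty .
\]
For $h\in\mathcal H$ define a positive radial function $u_h\in C^1(\R^2\setminus\{0\})$ by
\[
u_h(x)^2=h(s)\qquad\text{when}\qquad \pi|x|^2=1/h'(s).
\]
Every profile $u$ of mass $m$ arises in this way. Indeed, write $u(x)^2=\rho(a)$ with $a=\pi|x|^2$, and put
\[
s(a)=a\rho(a)+\int_a^\infty\rho .
\]
Then $s'(a)=a\rho'(a)<0$. Since $\rho$ is bounded, decreasing and integrable, $a\rho(a)\to0$ at $0$ and at $\infty$. So $s$ is a $C^1$ diffeomorphism of $(0,\infty)$ onto $(0,m)$. The function defined by $h(s(a))=\rho(a)$ satisfies $h'(s(a))=1/a$. Hence $h\in\mathcal H$ and $u=u_h$.

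\emph{The energy in terms of $h$.} Let $h\in\mathcal H$, and let $D_s$ be the centered disc of area $1/h'(s)$. For $q\ge1$,
\begin{equation}\label{layers}
u_h(x)^{2q}=\int_0^m q\,h(s)^{q-1}h'(s)\one_{D_s}(x)\,ds .
\end{equation}
For $q=1$ this says that $u_h^2=\int_0^m\mu_s\,ds$, where $\mu_s$ is the uniform probability density on $D_s$. In particular $M(u_h)=m$. We claim that
\begin{align}
N(u_h)&=\frac\nu2\int_0^m h^{(p-1)/2}\,ds,\label{hN}\\
T(u_h)&=\pi\int_0^m\frac{(h')^3}{h\,h''}\,ds,\label{hT}
\end{align}
and, if $u_h\in X$, that
\begin{equation}\label{hV}
V(u_h)=\iint_{0<s<t<m}F\big(h'(s),h'(t)\big)\,ds\,dt,\qquad F(\alpha,\beta)=-\ln(\pi\alpha)-1+\frac{\alpha}{2\beta}.
\end{equation}

Formula \eqref{hN} follows by integrating \eqref{layers} with $q=(p+1)/2$.

For \eqref{hT}, write $u_h^2=\rho(a)$ as above, so that $T=\pi\int_0^\infty a\rho'(a)^2\rho(a)^{-1}\,da$. Then substitute
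\[
a=1/h',\qquad \rho=h,\qquad |da|=h''(h')^{-2}\,ds,\qquad \rho'(a)=-(h')^3/h'' .
\]

For \eqref{hV}, let $s<t$, and let $R>r$ be the radii of $D_s$ and $D_t$. By Newton's theorem, $\ln|\cdot|*\mu_s=\ln R-\frac12+|x|^2/(2R^2)$ on $D_s$. The average of this function over $D_t$ is
\[
\ln R-\frac12+\frac{r^2}{4R^2}=\frac12F\big(h'(s),h'(t)\big).
\]
Now integrate in $s$ and $t$. Fubini's theorem applies because $V_\pm(u_h)<\infty$.

\emph{Convexity.} The integrand of \eqref{hN} is concave in $h$, since $1<p<3$. The integrand of \eqref{hT} is a maximum of linear functions of $(h,h',h'')$, and hence convex. Indeed, the arithmetic--geometric mean inequality gives
\[
\frac{(h')^3}{h\,h''}=\max_{\lambda,\kappa>0}\big\{3(\lambda\kappa)^{1/3}h'-\lambda h-\kappa h''\big\}.
\]
Finally, $F$ is strictly convex on $\{0<\alpha<\beta\}$, because there
\[
F_{\alpha\alpha}=\frac1{\alpha^2}>0,\qquad \det D^2F=\frac{4\beta-\alpha}{4\alpha\beta^4}>0 .
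\]

Write $u_j=u_{h_j}$, and take $u=u_h$ with $h=\frac12(h_0+h_1)$. By convexity $T(u)<\infty$. Since $u$ is bounded and $C^1$ away from one point, $u\in H^1$. Since $h'\ge h_0'/2$, each disc $D_s$ has radius at most $\sqrt2$ times that of the corresponding disc for $h_0$. Thus $\|u\|_w^2\le\int w(\sqrt2x)\,u_0^2<\infty$, and $u\in X$. The asserted inequality follows from \eqref{hN}--\eqref{hV}. It is strict because $h_0'\ne h_1'$ on some interval.
\end{proof}

The three lemmas give the following.

\begin{proposition}\label{unique}
For $1<p<3$, $\nu\ge0$ and $m>0$, there is a profile $\phi_m$ such that the minimizers for $e(m)$ are exactly the functions $e^{i\theta}\phi_m(\cdot-y)$.
\end{proposition}

\section{Proof of Theorem \ref{main}}\label{proofmain}

For $u\in X\setminus\{0\}$ and $t>0$ put $u_t(x)=t^{1/2}u(t^{1/4}x)$. Then $M(u_t)=t^{1/2}M(u)$ and
\begin{equation}\label{fiber}
S(u_t)=\Big(\frac T2+\frac V4\Big)t-\frac{M^2}{16}\,t\ln t+\frac{\omega M}2\,t^{1/2}-N\,t^{p/2},
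\end{equation}
where $M,T,V,N$ are evaluated at $u$. If $u$ solves \eqref{stat}, then \eqref{NP} shows that the derivative of \eqref{fiber} vanishes at $t=1$. Subtracting this derivative from $S(u)$ gives
\begin{equation}\label{action}
S(u)=\frac{\omega M}4+\frac{M^2}{16}+\frac{p-2}2\,N .
\end{equation}
These identities hold for all $p>1$ and $\omega\in\R$. For the rest of this section, $2\le p<3$.

\subsection*{Step 1. Every positive frequency occurs}
The minimizer $\phi_m$ solves \eqref{stat} with a multiplier $\omega_m$. By \eqref{NP},
\begin{equation}\label{mult}
m\,\omega_m=\big((p+1)N-T-V\big)(\phi_m).
\end{equation}
If $m_n\to m$, then $E(\phi_{m_n})\le E(\sqrt{m_n/m}\,\phi_m)\to e(m)$. So Lemma \ref{compact}, Proposition \ref{unique} and \eqref{mult} show that $\omega_m$ is continuous in $m$.

By \eqref{mult}, \eqref{GN} and Young's inequality, $m\omega_m\le C(m^{2/(3-p)}+m^{7/3})$. Hence $\limsup_{m\to0}\omega_m\le0$.

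On the other hand, \eqref{action} gives $e(m)+\frac12m\omega_m\ge\frac14m\omega_m$, that is, $\omega_m\ge-4e(m)/m$. Dilating a fixed function of unit mass with $t=m^2$ gives $e(m)\le m^2(C-\frac18\ln m)$. Hence $\omega_m\to\infty$ as $m\to\infty$.

Given $\omega>0$, we can therefore choose $m$ with $\omega_m=\omega$. Put $Q=\phi_m$.

\subsection*{Step 2. $Q$ is the only ground state}
Let $u\in X$ be any nonzero solution of \eqref{stat}. Since $\omega>0$ and $p\ge2$, the function \eqref{fiber} is strictly concave in $t$. Its critical point $t=1$ is thus its unique maximum. Choose $t$ with $M(u_t)=m$. Then
\[
S(u)\ \ge\ S(u_t)\ \ge\ e(m)+\tfrac12\omega m\ =\ S(Q).
\]
Equality holds throughout exactly when $t=1$ and $u$ is a minimizer for $e(m)$. With Proposition \ref{unique}, this proves (a).

\subsection*{Step 3. Stability}
If (b) fails, there are solutions $\psi_n$ with $\psi_n(0)\to Q$ in $X$, and times $t_n$ at which the infimum in \eqref{stable} is bounded away from zero. By the conservation laws, $M(\psi_n(t_n))\to m$ and $E(\psi_n(t_n))\to e(m)$. By Lemma \ref{compact} and Proposition \ref{unique}, a subsequence satisfies $\psi_n(t_n,\cdot+y_n)\to e^{i\theta}Q$ in $X$ for some $y_n$ and $\theta$. This is a contradiction. \qed

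\section{The weight must move with the wave}

\begin{proposition}\label{boost}
Let $Q$ be as in Theorem \ref{main}. There are initial data arbitrarily close to $Q$ in $X$ for which
\[
\inf_{\theta,y}\|\psi(t)-e^{i\theta}Q(\cdot-y)\|_X\to\infty\qquad\text{as }t\to\infty .
\]
\end{proposition}

\begin{proof}
For $v\in\R^2\setminus\{0\}$, the function $\psi(t,x)=e^{i(v\cdot x-|v|^2t+\omega t)}Q(x-2vt)$ solves \eqref{evol}, and $\psi(0)\to Q$ in $X$ as $v\to0$. Since $Q$ is real,
\[
|\psi-e^{i\theta}Q(\cdot-y)|\ge|\operatorname{Im}(e^{-i\theta}\psi)| .
\]
On the unit disc centered at $2vt$ we have $w\ge\ln(2|v|t)$. So for $2|v|t>1$ and all $\theta,y$,
\[
\|\psi(t)-e^{i\theta}Q(\cdot-y)\|_w^2\ \ge\ \ln(2|v|t)\,\min_{\alpha\in[0,2\pi]}\int_{B_1}Q(z)^2\sin^2(v\cdot z+\alpha)\,dz .
\]
The minimum is positive and does not depend on $t$.
\end{proof}

When drift is excluded, the fixed-weight statement does follow from \eqref{stable}, because $\|f(\cdot-y)\|_X^2\le(1+w(y))\|f\|_X^2$. For example, if $\psi_0$ is even, then so is $\psi(t)$. Any $y$ for which the norm in \eqref{stable} is less than $\varepsilon$ then satisfies $\|Q(\cdot-y)-Q(\cdot+y)\|_2<2\varepsilon$. For small $\varepsilon$ this bounds $|y|$ uniformly in $t$.

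\appendix
\section{Uniqueness and nondegeneracy for small $\nu$}

This appendix is not used above. It recovers \cite[Theorem 1.1]{LSZ} by a perturbation argument from $\nu=0$. As in \cite{LSZ}, we use the following result of \cite[Theorem 3]{BCV}: for $\nu=0$, $\omega>0$ and a positive solution $Q\in X$, the kernel of the operator $L_+$ below is spanned by $\partial_1Q$ and $\partial_2Q$. All functions are now real-valued.

\begin{theorem}
Let $p>1$ and $\omega>0$. For all sufficiently small $\nu\ge0$, equation \eqref{stat} has a positive radial ground state $Q=Q_\nu$, and the ground state is unique up to sign and translation. The operator
\[
L_+\eta=-\Delta\eta+(\omega+W_Q-p\nu Q^{p-1})\eta+2Q\,\big(\ln|\cdot|*(Q\eta)\big)
\]
has Morse index one and kernel $\operatorname{span}\{\partial_1Q,\partial_2Q\}$.
\end{theorem}

\begin{proof}
Write $S_\nu$ for the action. It is $C^2$ on $X$, and at a positive solution its Hessian is the quadratic form of $L_+$. Let $Q_0$ be the ground state for $\nu=0$ given by Theorem \ref{main}; it does not depend on $p$.

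For any positive radial solution $Q\in X$, the potential $\omega+W_Q-\nu Q^{p-1}$ tends to $+\infty$ logarithmically, by \eqref{pot}. Comparison with $e^{-|x|}$ and interior estimates show that $Q$, $\nabla Q$ and $\Delta Q$ decay exponentially. Thus $\partial_jQ\in X$, and differentiating \eqref{stat} gives $L_+\partial_jQ=0$.

\emph{The Hessian at $\nu=0$.} Let $H_0=S_0''(Q_0)$. The estimates of Section \ref{prelim} give
\[
H_0(\eta)=T(\eta)+M(Q_0)\|\eta\|_w^2+O(\|\eta\|_X\|\eta\|_2),
\]
so $H_0$ is a compact perturbation of a coercive form on $X$. Since $Q_0$ minimizes $S_0$ at fixed mass, $H_0(\eta)\ge0$ whenever $\int\eta Q_0=0$. By \eqref{NP}, $H_0(Q_0)=-2(T+\omega M)(Q_0)<0$. So $H_0$ has index one. Its kernel has dimension two by \cite{BCV}. Therefore $H_0$ is coercive on a closed subspace $X_+$ of codimension three.

\emph{A local branch.} The space $Y=\{\eta\in X:\int\eta\nabla Q_0=0\}$ contains $Q_0$ and is a complement of $\ker H_0$. By the implicit function theorem, for small $\nu$ the restriction $S_\nu|_Y$ has exactly one critical point $Q_\nu$ in a fixed small ball around $Q_0$, and $Q_\nu\to Q_0$ in $X$ as $\nu\to0$. By uniqueness and rotation invariance, $Q_\nu$ is radial. Hence $S_\nu'(Q_\nu)$ also annihilates the odd functions $\partial_jQ_0$, and $Q_\nu$ solves \eqref{stat}.

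Every $u$ close to $Q_0$ has a small translate in $Y$. This follows from the implicit function theorem applied to $y\mapsto\int u(x)\nabla Q_0(x-y)\,dx$, whose derivative at $u=Q_0$, $y=0$ is $\frac12T(Q_0)I$. So for small $\nu$, every solution close to $Q_0$ is a translate of $Q_\nu$.

\emph{Positivity.} Test the equation for $Q_\nu$ with $\eta=\min(Q_\nu,0)$. This gives
\[
T(\eta)+\omega M(\eta)\le C\Big(\big\|(k*Q_\nu^2)\one_{\{Q_\nu<0\}}\big\|_4+\nu\Big)\|\eta\|_{H^1}^2 .
\]
As $\nu\to0$, we have $k*Q_\nu^2\to k*Q_0^2$ in $L^4$ and $\one_{\{Q_\nu<0\}}\to0$ locally in measure. So the bracket tends to zero, and $\eta=0$ for small $\nu$. By the strong maximum principle, $Q_\nu>0$.

\emph{Kernel and index.} The forms $S_\nu''(Q_\nu)$ converge in norm to $H_0$. For small $\nu$ they are thus negative at $Q_0$ and positive definite on $X_+$. So the index is at least one, and the index and nullity sum to at most three. The kernel contains the independent functions $\partial_1Q_\nu$ and $\partial_2Q_\nu$. This proves both assertions about $L_+$.

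\emph{$Q_\nu$ is the only ground state.} Let $\nu_n\to0$, and let $u_n$ be nonzero solutions for $\nu=\nu_n$ with $S_{\nu_n}(u_n)\le S_{\nu_n}(Q_{\nu_n})$. It suffices to show that, along a subsequence, $u_n$ is a translate of $\pm Q_{\nu_n}$.

We first bound $u_n$ in $H^1$. By \eqref{NP}, $T=\frac14M^2+(p-1)N$. If $p>2$, then \eqref{action} bounds $M$ and $N$, and hence $T$. If $p\le2$, then \eqref{GN} gives $N\le C\nu_n(1+M^2+T)$. Inserting the formula for $T$ gives $N\le C\nu_n(1+M^2)$ for large $n$. Again \eqref{action} bounds $M$, and hence $N$ and $T$.

Next, the first identity in \eqref{NP} reads
\[
T+\omega M+V_+=V_-+(p+1)N ,
\]
so $V_+(u_n)$ is bounded. If $M(u_n)\to0$ along a subsequence, this identity and \eqref{GN} give $u_n\to0$ in $H^1$. That is impossible, since the right side is $O(\|u_n\|_{H^1}^4+\|u_n\|_{H^1}^{p+1})$ and $u_n\ne0$. So $M(u_n)$ is bounded away from zero. By \eqref{center}, after translating and passing to a subsequence, $u_n\rightharpoonup u\ne0$ in $X$.

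Test the equation for $u_n$ with $u_n-u$. By \eqref{pot} and the compact embeddings,
\[
\int\nabla u_n\cdot\nabla(u_n-u)+M(u_n)\int w\,u_n(u_n-u)\to0 .
\]
Hence $u_n\to u$ in $X$. The limit is a nonzero solution for $\nu=0$ with $S_0(u)\le S_0(Q_0)$. By Theorem \ref{main}, it is a translate of $\pm Q_0$. The local uniqueness proved above now shows that $u_n$ is a translate of $\pm Q_{\nu_n}$ for large $n$.
\end{proof}

\end{document}
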